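# Chen's simple modules from the independence of eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-W. Chen constructed simple modules over the Leavitt path algebra of an arbitrary graph from infinite paths, from sinks, and by twisting. We deduce their simplicity, their endomorphism rings and their pairwise non-isomorphism from one elementary fact: simultaneous eigenvectors with different eigenvalues are linearly independent. One short argument covers all the families, over any field, and relies on no outside result.

## 1. Introduction

The main theorem of [C] attaches a module to each tail-equivalence class of infinite paths and to each sink. It says that these modules are simple, pairwise non-isomorphic, and have only scalar endomorphisms [C, Theorems 3.2 and 3.5]. Chen then enlarges the list by twisting [C, Theorem 6.2] and identifies the untwisted modules among those given by branching systems [C, Theorem 5.4]. Numbers refer to the preprint; its Theorem 3.2 is usually cited as Theorem 3.3.

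**Known proofs.**

- Chen isolates one term of a linear combination of paths by deleting a suitable prefix. For infinite paths he takes a prefix long enough to distinguish all the terms. For finite paths he takes a longest term. The step is carried out five times, twice for submodules and three times for homomorphisms. It is invoked again, with details omitted, for the twisted modules.
- The shortest proof I know is that of Ánh and Nam [AN, Theorem 3.1]. It condenses the same method into a paragraph, using the isolation step once for submodules and once for homomorphisms. That paragraph covers the untwisted infinite-path modules only.
- Uniform proofs identify the algebra with a groupoid algebra and use its representation theory, notably Steinberg's induction from isotropy groups [S, AHLS, NN]. Other proofs go through representation graphs [HPS] or a functor from modules over the path algebra [BW]. Each of these first develops a general theory.

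**What is new.** The contribution is the proof. A path is a simultaneous eigenvector of the idempotents $pp^*$, and its eigenvalues spell out the path. Hence *every nonzero homomorphism out of a Chen module sends the basis to independent vectors*. This gives simplicity, and the same eigenvalues determine the homomorphisms between Chen modules.

The isolation step is thus replaced by a textbook fact, whose three-line proof is included. There is no choice of a truncation length or of a longest term. Finite and infinite paths are not treated separately. Twists cancel in $pp^*$, so the argument need not be repeated for them. For untwisted infinite paths alone, the proof is about as long as that of [AN], but the same lines now prove the whole theorem. They also cover paths ending at infinite emitters, a case added in [AR, R].

The idempotents $pp^*$ are a standard tool. Distinguishing basis vectors by their codes goes back at least to Bratteli and Jorgensen [BJ], for Cuntz algebras. The eigenspaces used below are an elementary form of Steinberg's restriction functor [S], and the equations $pp^*m=m$ appear in the presentations of [AN, Theorem 3.3].

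Section 2 states the theorem and Section 3 proves it. Section 4 treats the converse isomorphism criterion and branching systems. Section 5 recovers Chen's statements and corrects the parametrization in his Theorem 6.2.

## 2. The statement

Let $k$ be a field and let $E$ be a directed graph, with source and range maps $s,r$. No finiteness or countability is assumed. A vertex is *regular* if it emits a finite, nonzero number of edges. The Leavitt path algebra $L$ is generated by the vertices, which are orthogonal idempotents, and by elements $e,e^*$ for the edges $e$, subject to

$$s(e)e=e=e\,r(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$

$$v=\sum_{s(e)=v}ee^*\quad\text{for regular }v.$$

Paths are written from left to right, and vertices are paths of length zero. Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. Modules are left modules, and all actions and maps are $k$-linear. A module $M$ is *simple* if $LM\ne0$ and its only submodules are $0$ and $M$.

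**Paths.** Let $X$ consist of the infinite paths and the finite paths ending at a non-regular vertex. A finite path $p$ is a *prefix* of $x$, written $p\le x$, if $x=pz$ for some $z\in X$. The vertex $s(x)$ is a prefix of $x$, and so is $x$ itself if it is finite. A path is determined by its set of prefixes. Put $X_p=\{x\in X:p\le x\}$.

Let $\sigma$ delete the first edge of a path of positive length. Paths $x,y\in X$ are *tail-equivalent* if $\sigma^mx=\sigma^ny$ for some $m,n\ge 0$, that is, if $x=pz$ and $y=qz$ for some $p,q,z$. A *class* means a tail-equivalence class. For example, the paths ending at a given sink form a class.

A path $x$ is *periodic* if $\sigma^nx=x$ for some $n\ge1$, that is, if $x=c^\infty=ccc\cdots$ for a closed path $c$. A class containing such a path is *rational*. Tail-equivalent periodic paths are shifts of each other, so the periodic paths in a rational class form one finite $\sigma$-orbit.

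**Modules.** Let $w\colon X\to k^\times$ be any function. Let $V^w$ be the vector space with basis $X$, and put

$$v\cdot x=x\quad(x\in X_v),\qquad e\cdot x=w(ex)^{-1}\,ex,\quad e^*\cdot ex=w(ex)\,x\quad(x\in X_{r(e)}).$$

Each generator kills all other paths. Thus $v$ projects onto $kX_v$, while $e$ and $e^*$ are mutually inverse maps between $kX_{r(e)}$ and $kX_e\subseteq kX_{s(e)}$. The sets $X_v$ are pairwise disjoint, and so are the sets $X_e$. For regular $v$ we have $X_v=\bigcup_{s(e)=v}X_e$. These facts give the defining relations, so $V^w$ is an $L$-module.

Each class $C$ spans a submodule $V_C^w$. Chen's untwisted modules have $w=1$. Define

$$h_w(C)=\prod_{x\in C\text{ periodic}}w(x).$$

If $C$ is not rational, this is the empty product $1$.

**Theorem.** *Let $C,D$ be classes and let $w,w'\colon X\to k^\times$.*

1. *The module $V_C^w$ is simple.*
2. *$\operatorname{End}_L(V_C^w)=k$.*
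3. *If there is a nonzero homomorphism $V_C^w\to V_D^{w'}$, then $C=D$ and $h_w(C)=h_{w'}(C)$.*

## 3. The proof

Let $x\in X$. Say that a vector $m$ in an $L$-module has *type $x$* if, for every finite path $p$,

$$pp^*m=\begin{cases}m&\text{if }p\le x,\\0&\text{otherwise.}\end{cases}$$

The vectors of type $x$ form a subspace, and homomorphisms preserve types. Independence of eigenvectors takes the following form.

**Lemma.** *If $m_1+\dots+m_n=0$, where $m_i$ has type $x_i$ and the $x_i$ are distinct, then every $m_i$ is zero.*

*Proof.* The case $n=1$ is trivial. If $n\ge2$, take a prefix $p$ of exactly one of $x_1,x_2$. Applying $pp^*$ shows that the terms with $p\le x_i$ sum to zero, and hence so do the others. Both sums have fewer than $n$ terms, so induction applies. ∎

*Proof of the Theorem.* In $V^w$, the element $p^*$ deletes the prefix $p$, up to a nonzero scalar, and kills the paths without that prefix. The element $p$ restores the prefix, with the inverse scalar. Therefore:

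- **(A)** Each path $x$ has type $x$, whatever $w$ is.
- **(B)** Each $x\in C$ generates $V_C^w$, because $qp^*$ sends $pz$ to a nonzero multiple of $qz$.

Let $\varphi\colon V_C^w\to M$ be a nonzero homomorphism to any module. For each $x\in C$, the vector $\varphi(x)$ has type $x$ by (A) and is nonzero by (B). By the Lemma these vectors are linearly independent, so $\varphi$ is injective. Applying this to the quotient by a proper submodule proves (1).

Now let $M=V_D^{w'}\subseteq V^{w'}$. Fix $x\in C$ and write $\varphi(x)=\sum_{y\in X}\mu_y\,y$. The vector $\varphi(x)-\mu_xx$ has type $x$ and is a sum of vectors of other types. By the Lemma,

$$\varphi(x)=\mu_x\,x .$$

Since $\varphi(x)\neq0$, we get $\mu_x\ne0$ and $x\in D$. Hence $C=D$.

If $w=w'$, then $\varphi-\mu_x\,\mathrm{id}$ kills the generator $x$ and so is zero. This proves (2).

Finally, if $C$ is rational, take $x=c^\infty$ with $c$ of least length. Then $c^*$ multiplies $x$ by $h_w(C)$ in $V^w$ and by $h_{w'}(C)$ in $V^{w'}$. These scalars agree because $\varphi(c^*\cdot x)=c^*\cdot\varphi(x)$. This proves (3). ∎

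## 4. Two complements

### The converse of (3)

This is a rescaling of the basis, as in [C, Proposition 6.1]. One formula serves for all classes.

**Proposition 1.** *If $h_w(C)=h_{w'}(C)$, then $V_C^w\cong V_C^{w'}$.*

*Proof.* Put $g=w/w'$. By the definition of the action, a function $\theta\colon C\to k^\times$ gives an isomorphism $x\mapsto\theta(x)x$ provided that

$$\theta(x)=g(x)\,\theta(\sigma x)\quad\text{for all }x\in C\text{ of positive length.}\tag{$*$}$$

Write $g_m(x)=\prod_{0\le i<m}g(\sigma^ix)$ and fix $z\in C$. For $x\in C$, choose $m,n$ with $\sigma^mx=\sigma^nz$ and set

$$\theta(x)=g_m(x)/g_n(z).$$

Increasing $m$ and $n$ by the same amount does not change this quotient. So it suffices to compare choices $(m,n)$ and $(m',n)$ with $m<m'$. In that case $\sigma^mx=\sigma^{m'}x$ is periodic, and $g_{m'}(x)/g_m(x)$ is a power of $h_w(C)/h_{w'}(C)=1$. Thus $\theta$ is well defined.

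If $(m,n)$ is a choice for $\sigma x$, then $(m+1,n)$ is a choice for $x$. This gives $(*)$. ∎

### Branching systems

A *branching system* [GR] is a set $Y$ with pairwise disjoint subsets $Y_v$, pairwise disjoint subsets $Y_e\subseteq Y_{s(e)}$, and bijections $f_e\colon Y_{r(e)}\to Y_e$. One requires $Y_v=\bigcup_{s(e)=v}Y_e$ for regular $v$. The system is *perfect* if this equality holds for every non-sink $v$ and $Y=\bigcup_vY_v$.

The space $kY$ is an $L$-module. A vertex $v$ fixes the points of $Y_v$, an edge $e$ acts by $f_e$, and $e^*$ acts by $f_e^{-1}$. Each kills all other points. A class $C$ is a branching system, with subsets $C\cap X_v$ and $C\cap X_e$ and maps $f_e(x)=ex$. Its module is $V_C^1$.

The next proof uses Chen's coding map, which we allow to stop at an infinite emitter.

**Proposition 2.** *The module $kY$ is simple if and only if $Y$ is isomorphic to a class. If $Y$ is perfect, this class consists of infinite paths or of the paths ending at a sink.*

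*Proof.* The Theorem gives "if". Suppose that $kY$ is simple. Then $kY=L\cdot kY$, so $Y=\bigcup_vY_v$.

Start at $y\in Y_v$. As long as the current point lies in some $Y_e$, record $e$ and apply $f_e^{-1}$. This produces a path $\pi(y)$ starting at $v$. The process cannot stop at a regular vertex, so $\pi(y)\in X$. By construction,

$$\pi^{-1}(X_v)=Y_v,\qquad\pi^{-1}(X_e)=Y_e,\qquad\pi(f_e(y))=e\,\pi(y)\quad(y\in Y_{r(e)}).$$

Hence $\pi$ extends to a nonzero homomorphism $kY\to V^1$, which is injective by simplicity. Any $y\in Y$ generates $kY$. By (B), the image is therefore $V_C^1$, where $C$ is the class of $\pi(y)$. So $\pi$ is a bijection $Y\to C$, and the displayed identities make it an isomorphism of branching systems.

If $Y$ is perfect, the process can stop only at a sink. ∎

## 5. Chen's statements

Chen writes paths from right to left, and his generators $\alpha^*,\alpha$ are our $e,e^*$. After this renaming, the algebras and their left modules are the same.

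**The untwisted modules.** His $\mathcal F_{[p]}$ is $V_C^1$ with $C=[p]$. His $\mathcal N_i$ is $V_C^1$ with $C$ the class of the sink $i$. So the Theorem contains every part of [C, Theorems 3.2 and 3.5]. Proposition 2 contains [C, Theorem 5.4].

**The twists.** Given nonzero scalars $\mathbf a=(a_e)$, Chen twists by the automorphism $e^*\mapsto a_ee^*$, $e\mapsto a_e^{-1}e$. The twist of $V_C^1$ is $V_C^w$ with $w(ex)=a_e$; the values of $w$ at vertices play no role. Suppose that $C=[c^\infty]$, where $c=e_1\cdots e_n$ is not a proper power. Then

$$h_w(C)=a_{e_1}\cdots a_{e_n}.$$

By the Theorem and Proposition 1, this product classifies the twists for a rational class. For any other class, all twists are isomorphic. This is [C, Proposition 6.1].

**The complete list.** For each rational class $C$, fix $c$ as above. For $\lambda\in k^\times$, put $V_{C,\lambda}=V_C^w$, where $w(c^\infty)=\lambda$ and $w=1$ elsewhere. Then $h_w(C)=\lambda$, so the Theorem and Proposition 1 give the following.

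**Corollary.** *The modules $V_C^1$, for $C$ not rational, and $V_{C,\lambda}$, for $C$ rational and $\lambda\in k^\times$, are simple and pairwise non-isomorphic. Each has endomorphism ring $k$. Every twist $\mathcal F_{[p]}^{\mathbf a}$ or $\mathcal N_i^{\mathbf a}$ is isomorphic to exactly one of them.*

This gives [C, Theorem 6.2], with its full parameter set, after one necessary correction. The preprint defines $\mathcal F_C^\lambda$ by scaling the *edge* $e_1$ by $\lambda$. If $e_1$ occurs $d$ times in $c$, then $\mathcal F_C^\lambda\cong V_{C,\lambda^d}$. When $d=1$, his family and ours agree. When $d>1$, his family can contain repetitions. For example, take one vertex with two loops $e,f$, and let $c=eeff$ and $k=\mathbb Q$. Then $\mathcal F_C^{1}\cong\mathcal F_C^{-1}$. Placing the scalar on the single *path* $c^\infty$ removes the repetitions and realizes every $\lambda$.
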